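\documentclass[12pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\vare}{\varepsilon}
\newcommand{\bvare}{\boldsymbol{\varepsilon}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ns}{{\lfloor ns\rfloor}}
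\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Cor}[Lem]{Corollary.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large A short proof of the limit theorems for critical\\[1mm]
 decomposable 2-type Galton--Watson processes\\[2mm] with immigration}

\vspace*{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classifications}: 60J80, 60F17.}
\footnotetext{\textit{Key words and phrases}: decomposable branching process,
 immigration, squared Bessel process, asymptotic independence.}}

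\begin{abstract}
Barczy, Bezd\'any and Pap determined the scaling limit of a critical decomposable
2-type Galton--Watson process with immigration for each of the five possible forms
of its offspring mean matrix. We give a short proof of their whole classification.
It rests on one lemma about a single-type process with deterministic immigration,
which is proved here by Laplace transforms. No limit theorem for branching processes
and no diffusion approximation theorem is quoted. The convergence statements are
obtained for offspring distributions with finite variance and immigration with finite
mean. In the two cases where one coordinate has a stationary limit, the same argument
gives joint convergence to independent limits, which those authors conjectured in one
case and left open in the other.
\end{abstract}

\section{Introduction}

Diffusion limits of critical branching processes have been studied since the work of
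Feller \cite{Fel} and, in the presence of immigration, of Kawazu and Watanabe
\cite{KW}. For a critical single-type Galton--Watson process with immigration
$(X_k)_{k\geq0}$, Wei and Winnicki \cite[Theorem 2.1]{WW} showed under second moment
conditions that $(n^{-1}X_\nt)_{t\geq0}$ converges weakly to a squared Bessel process.
This note concerns critical processes with two types in which type 2 individuals have
no children of type 1. Such processes are called decomposable.

Foster and Ney \cite{FN} treated the case where both types are critical and type 1
produces type 2. They found the limit law of $(n^{-1}X_{n,1},n^{-2}X_{n,2})$.
Barczy, Bezd\'any and Pap \cite{BBP} divided the critical decomposable 2-type
processes into five cases, listed in \eqref{cases} below, and proved a limit theorem
for the associated step processes in each case. These five theorems form the main
result of \cite{BBP}. Three of them assume fourth moments. Barczy and Bezd\'any
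extended cases (1) and (2) to three types \cite{BB3} and then, under second moment
conditions, to any number of types \cite{BBp}.

A second line of work allows the immigration of a critical single-type process to be
inhomogeneous or dependent. Foster and Williamson \cite{FW} showed that the limit law
of $n^{-1}X_n$ is governed by the Ces\`aro averages of the immigration; see Nagaev
\cite{Nag} and Asadullin and Nagaev \cite{AsN} for dependent immigration. Sharipov
obtained a squared Bessel limit for a class of stationary ergodic immigration
sequences (see the account in \cite[Section 1]{BBi}), and the preprint \cite{Dep}
contains a quenched version of such a theorem. Barczy and Bezd\'any
\cite[Remark 2.1]{BBi} pointed out that each coordinate of a process with triangular
mean matrix is a single-type process with inhomogeneous immigration.

Our proof joins these two lines. We condition on all the immigration and on the
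offspring of all type 1 individuals. The second coordinate then becomes a single-type
process with \emph{deterministic} immigration. If it is critical and that immigration
has a finite Ces\`aro limit, its scaling limit depends on the conditioning only
through this one number. In cases (1) and (5) the number is constant, by the strong
law of large numbers, so convergence and asymptotic independence follow together.
Case (3) is a special instance of case (5) with the types interchanged. In cases (2)
and (4) the second coordinate is a continuous functional of the first, up to a
negligible error.

Section \ref{sec:model} sets up the model and Section \ref{sec:results} states the
five theorems. Section \ref{sec:comp} compares our argument with the earlier ones and
records the origin of its ingredients. The single-type lemma is proved in Section
\ref{sec:prel}, and the theorems in Sections \ref{sec:p1}--\ref{sec:p4}. An appendix
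states the general facts about weak convergence that we use.

\section{Two-type Galton--Watson processes with immigration}\label{sec:model}

We write $\ZZ_+=\{0,1,\dots\}$, $\NN=\{1,2,\dots\}$, $\RR_+=[0,\infty)$ and
$x^+=\max(x,0)$. Empty sums are $0$, and $0^0=1$. The space $\DD(\RR_+,\RR^d)$ of
c\`adl\`ag functions carries the Skorokhod topology. The symbol $\distr$ denotes
convergence in distribution, which for processes is meant in this space. Unspecified
limits are taken as $n\to\infty$.

We keep the notation of \cite{BBP}. The population vectors
$\bX_k=(X_{k,1},X_{k,2})^\top$ are defined by
\begin{equation}\label{model}
 \bX_0=\boldsymbol{0},\qquad
 \bX_k=\sum_{i=1}^2\sum_{j=1}^{X_{k-1,i}}\bxi_{k,j,i}+\bvare_k,\qquad k\in\NN.
\end{equation}
Here $\bxi_{k,j,i}=(\xi_{k,j,i,1},\xi_{k,j,i,2})^\top$ counts the children of the
$j$th individual of type $i$ in generation $k-1$, and
$\bvare_k=(\vare_{k,1},\vare_{k,2})^\top$ counts the immigrants in generation $k$.
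All these $\ZZ_+^2$-valued vectors are independent, each $\bxi_{k,j,i}$ is a copy of
a vector $\bxi_i$, and each $\bvare_k$ is a copy of a vector $\bvare$. Our standing
assumption is
\begin{equation}\label{moments}
 \EE(\|\bxi_1\|^2)<\infty,\qquad \EE(\|\bxi_2\|^2)<\infty,\qquad
 \EE(\|\bvare\|)<\infty.
\end{equation}
The offspring mean matrix $\bA=(a_{i,j})$ has columns $\EE(\bxi_1)$ and
$\EE(\bxi_2)$. We put $\bb=(b_1,b_2)^\top:=\EE(\bvare)$ and
$v_i:=\var(\xi_{1,1,i,i})$; the latter is $v^{(i)}_{i,i}$ in \cite{BBP}.

The process is \emph{decomposable} if $\bA$ is reducible. After relabelling the types
this means $a_{1,2}=0$, that is, $\xi_{k,j,2,1}=0$ almost surely. It is then
\emph{critical} if $\max(a_{1,1},a_{2,2})=1$.

For $b,v\in\RR_+$ and a standard Wiener process $\cW$, the equation
\begin{equation}\label{SDE}
 \dd\cZ_t=b\,\dd t+\sqrt{v\cZ_t^+}\,\dd\cW_t,\qquad \cZ_0=0,
\end{equation}
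has a pathwise unique strong solution, which is continuous and non-negative
\cite[Chapter IV, Example 8.2]{IW}. We call it a squared Bessel process and denote
its law by $Q_{b,v}$.

\section{Convergence of random step processes}\label{sec:results}

From now on $(\bX_k)_{k\in\ZZ_+}$ is a critical process \eqref{model} satisfying
\eqref{moments} and $a_{1,2}=0$. Exactly one of the following cases occurs:
\begin{equation}\label{cases}
 \begin{array}{|c|c|c|c|}\hline
  (1)&a_{1,1}=1&a_{2,1}=0&a_{2,2}=1\\ \hline
  (2)&a_{1,1}=1&a_{2,1}>0&a_{2,2}=1\\ \hline
  (3)&a_{1,1}=1&a_{2,1}=0&a_{2,2}<1\\ \hline
  (4)&a_{1,1}=1&a_{2,1}>0&a_{2,2}<1\\ \hline
  (5)&a_{1,1}<1&a_{2,1}\geq0&a_{2,2}=1\\ \hline
 \end{array}
\end{equation}
For $i=1,2$, let $\cX^{(n)}_i$ be the step process
$\cX^{(n)}_{t,i}:=n^{-1}X_{\nt,i}$, $t\in\RR_+$. Let
$\cX_1=(\cX_{t,1})_{t\in\RR_+}$ be the solution of \eqref{SDE} with
$(b,v)=(b_1,v_1)$.

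\begin{Thm}\label{T1}
In case \textup{(1)}, $(\cX^{(n)}_1,\cX^{(n)}_2)\distr(\cX_1,\cX_2)$ in
$\DD(\RR_+,\RR^2)$, where $\cX_2$ solves \eqref{SDE} with $(b,v)=(b_2,v_2)$, and the
Wiener processes driving $\cX_1$ and $\cX_2$ are independent.
\end{Thm}

\begin{Thm}\label{T2}
In case \textup{(2)},
\[
 \bigl(n^{-1}X_{\nt,1},\,n^{-2}X_{\nt,2}\bigr)_{t\in\RR_+}\distr
 \Bigl(\cX_{t,1},\ a_{2,1}\int_0^t\cX_{s,1}\,\dd s\Bigr)_{t\in\RR_+}
 \qquad\text{in }\DD(\RR_+,\RR^2).
\]
\end{Thm}

\begin{Thm}\label{T3}
In case \textup{(3)}, the Markov chain $(X_{k,2})_{k\in\ZZ_+}$ has a unique
stationary distribution $\mu_2$. For $0<t_1<\dots<t_m$, the law of
$(\cX^{(n)}_1,X_{\lfloor nt_1\rfloor,2},\dots,X_{\lfloor nt_m\rfloor,2})$ on
$\DD(\RR_+,\RR)\times\RR^m$ converges weakly to
$Q_{b_1,v_1}\otimes\mu_2^{\otimes m}$. If also $\EE(\|\bvare\|^2)<\infty$, then there
is a constant $C$ such that
\begin{equation}\label{cov3}
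 |\cov(X_{k,1},X_{\ell,2})|\leq C a_{2,2}^{(\ell-k)^+},\qquad k,\ell\in\ZZ_+.
\end{equation}
\end{Thm}

\begin{Thm}\label{T4}
In case \textup{(4)},
\[
 (\cX^{(n)}_1,\cX^{(n)}_2)\distr
 \Bigl(\cX_1,\ \frac{a_{2,1}}{1-a_{2,2}}\,\cX_1\Bigr)
 \qquad\text{in }\DD(\RR_+,\RR^2).
\]
\end{Thm}

\begin{Thm}\label{T5}
In case \textup{(5)}, the Markov chain $(X_{k,1})_{k\in\ZZ_+}$ has a unique
stationary distribution $\mu_1$. For $0<t_1<\dots<t_m$, the law of
$(X_{\lfloor nt_1\rfloor,1},\dots,X_{\lfloor nt_m\rfloor,1},\cX^{(n)}_2)$ on
$\RR^m\times\DD(\RR_+,\RR)$ converges weakly to
\[
 \mu_1^{\otimes m}\otimes Q_{\bar b,v_2},\qquad\text{where}\quad
 \bar b:=\frac{a_{2,1}}{1-a_{1,1}}\,b_1+b_2.
\]
If also $\EE(\|\bvare\|^2)<\infty$, then there is a constant $C$ such that
\begin{equation}\label{cov5}
 |\cov(X_{k,1},X_{\ell,2})|\leq C a_{1,1}^{(k-\ell)^+},\qquad k,\ell\in\ZZ_+.
\end{equation}
\end{Thm}

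\begin{Rem}
These statements contain the five theorems of \cite{BBP}. Those assume second moments
of $\bxi_1,\bxi_2,\bvare$ in cases (2) and (3), and fourth moments in the other
cases. In cases (3) and (5) they assert the convergence of each coordinate separately,
together with two covariance limits. In case (5) these limits are
\begin{gather*}
 \lim_{n_2\to\infty}\,\sup_{t_1,t_2\in\RR_+}\,\sup_{n_1\in\NN}
 \bigl|\cov(X_{\lfloor n_1t_1\rfloor,1},n_2^{-1}X_{\lfloor n_2t_2\rfloor,2})\bigr|=0,\\
 \lim_{n_1\to\infty}
 \cov(X_{\lfloor n_1t_1\rfloor,1},n_2^{-1}X_{\lfloor n_2t_2\rfloor,2})=0,
 \qquad t_1,t_2\in\RR_+,\ n_2\in\NN.
\end{gather*}
Both follow from \eqref{cov5}, since the covariance vanishes when $t_1=0$. Their
mirror images in case (3) follow from \eqref{cov3}. Joint convergence is conjectured
in \cite{BBP} for case (3) and left there as an open question for case (5).
\proofend
\end{Rem}

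\section{Comparison with the earlier proofs}\label{sec:comp}

The proof in \cite{BBP} takes two limit theorems as given: that of Wei and Winnicki,
and a theorem of Isp\'any and Pap \cite{IP} on the convergence of step processes to
diffusions. The drift, variance and conditional Lindeberg conditions of the latter are
verified once for case (1) and again for case (5). Each case has its own list of moment
estimates. Cases (3) and (5) also use the strong mixing of stationary subcritical
processes, and case (5) uses a theorem on the fourth moment of their stationary
distribution.

The later proof in \cite{BBp} removes the fourth moments in case (1). It again relies
on functional limit theorems for martingale differences and on moment estimates, and
it does not cover cases (3)--(5). The results of \cite{BBi} concern immigration that
converges as a process after rescaling, which is the situation in cases (2) and (4).
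For subcritical offspring they require hypothesis (H4) of that paper, which at the
scale of case (4) forces $v_2=0$.

The proof below uses none of these results. It involves no Lindeberg condition, no
mixing and no moment beyond the second. Every squared Bessel limit and every
independence between the coordinates comes from Lemma \ref{L:det}, and so does the
Wei--Winnicki theorem for a process started from $0$.

The individual tools are classical. Passing to the limit in iterated Laplace
transforms is the method of \cite{Fel,KW}. The telescoping of reciprocals in Lemma
\ref{L:det} comes from the usual proof of the Kolmogorov and Yaglom theorems
\cite[Section I.9]{AN}, and at a single time the lemma goes back to \cite{FW}. The
splitting into immigrant families in Lemma \ref{L:sub} and the tail bound in Lemma
\ref{L:tail} are standard. Our proofs of Theorem \ref{T2} and of \eqref{cov5} condense
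those in \cite{BBP}. A stable autoregression also appears in the treatment of case (4)
in \cite{BBP}; we control it by a first exit argument in place of fourth moments.

\section{Preliminaries for the proofs: conditioning on the immigration}\label{sec:prel}

Let $\xi_{k,j}$, $k,j\in\NN$, be independent copies of a $\ZZ_+$-valued variable $\xi$
with mean $1$ and variance $v<\infty$. For a $\ZZ_+$-valued sequence
$(\eta_k)_{k\in\NN}$, put
\begin{equation}\label{single}
 Z_0=0,\qquad Z_k=\sum_{j=1}^{Z_{k-1}}\xi_{k,j}+\eta_k,\qquad
 H_k=\sum_{j=1}^k\eta_j,\qquad \cZ^{(n)}_t=n^{-1}Z_\nt .
\end{equation}

\begin{Lem}\label{L:det}
If $(\eta_k)$ is deterministic and $H_k/k\to b\in\RR_+$ as $k\to\infty$, then
$\cZ^{(n)}\distr\cZ$, where $\cZ$ solves \eqref{SDE}.
\end{Lem}

\noindent\textbf{Proof.}
Let $\cF_k=\sigma(Z_0,\dots,Z_k)$.

\emph{Step 1: the Laplace exponent.}
For $u>0$ let $\varphi(u)=-\log\EE(\ee^{-u\xi})$, and let $\varphi_k$ be the $k$th
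iterate of $\varphi$, with $\varphi_0(u)=u$. Then $0<\varphi(u)\leq u$ by Jensen's
inequality, and $\varphi(u)=u-vu^2/2+o(u^2)$ as $u\downarrow0$. Hence
\[
 \rho(u):=\frac1{\varphi(u)}-\frac1u-\frac v2\to0\qquad\text{as }u\downarrow0.
\]
Fix $\lambda>0$ and put $\psi(r)=(1/\lambda+vr/2)^{-1}$, $r\in\RR_+$. All the iterates
$\varphi_j(\lambda/n)$ lie in $(0,\lambda/n]$, so telescoping gives
\[
 \Bigl|\frac1{n\varphi_k(\lambda/n)}-\frac1{\psi(k/n)}\Bigr|
 =\frac1n\Bigl|\sum_{j=0}^{k-1}\rho\bigl(\varphi_j(\lambda/n)\bigr)\Bigr|
 \leq\frac kn\sup_{0<u\leq\lambda/n}|\rho(u)|.
\]
Both denominators on the left are at most $\lambda$. Therefore
\begin{equation}\label{iterates}
 \max_{0\leq k\leq nt}\bigl|n\varphi_k(\lambda/n)-\psi(k/n)\bigr|\to0,\qquad t>0.
\end{equation}

\emph{Step 2: finite dimensional distributions.}
We have $\EE(\ee^{-uZ_k}\mid\cF_{k-1})=\ee^{-\varphi(u)Z_{k-1}-u\eta_k}$. Iterating
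this, we get for $0\leq s<t$
\begin{equation}\label{affine}
 \EE\bigl(\ee^{-\lambda\cZ^{(n)}_t}\mid\cF_\ns\bigr)
 =\ee^{-\alpha_n\cZ^{(n)}_s-\beta_n},
\end{equation}
where, by \eqref{iterates} and $H_\nt=O(n)$,
\begin{align*}
 \alpha_n&=n\varphi_{\nt-\ns}(\lambda/n)\to\alpha:=\psi(t-s),\\
 \beta_n&=\sum_{ns<k\leq nt}\eta_k\,\varphi_{\nt-k}(\lambda/n)
 =\sum_{ns<k\leq nt}\frac{\eta_k}n\,\psi\Bigl(t-\frac kn\Bigr)+o(1)
 \to\beta:=b\int_0^{t-s}\psi(r)\,\dd r.
\end{align*}
The last limit holds because the last sum is the integral of the continuous function
$\psi(t-\cdot)$ over $(s,t]$ against the distribution function
$r\mapsto H_{\lfloor nr\rfloor}/n$, which tends to $r\mapsto br$.

Since $\psi'=-v\psi^2/2$, It\^o's formula shows that
\[
 \exp\Bigl(-\psi(t-s)\cZ_s-b\int_0^{t-s}\psi(r)\,\dd r\Bigr),\qquad s\in[0,t],
\]
is a local martingale. It is bounded, and its terminal value is $\ee^{-\lambda\cZ_t}$.
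Hence
\begin{equation}\label{affinelim}
 \EE\bigl(\ee^{-\lambda\cZ_t}\mid\cZ_r,\,r\leq s\bigr)=\ee^{-\alpha\cZ_s-\beta}.
\end{equation}
Suppose that $(\cZ^{(n)}_{t_i})_{i=0}^m\distr(\cZ_{t_i})_{i=0}^m$ for some
$0=t_0<\dots<t_m=s$; this is trivial for $m=0$. For $t>s$ and
$\lambda_0,\dots,\lambda_m,\lambda>0$, formulas \eqref{affine} and \eqref{affinelim}
give
\begin{align*}
 \EE\bigl(\ee^{-\sum_i\lambda_i\cZ^{(n)}_{t_i}-\lambda\cZ^{(n)}_t}\bigr)
 &=\EE\bigl(\ee^{-\sum_i\lambda_i\cZ^{(n)}_{t_i}-\alpha_n\cZ^{(n)}_s-\beta_n}\bigr)\\
 &\to\EE\bigl(\ee^{-\sum_i\lambda_i\cZ_{t_i}-\alpha\cZ_s-\beta}\bigr)
 =\EE\bigl(\ee^{-\sum_i\lambda_i\cZ_{t_i}-\lambda\cZ_t}\bigr).
\end{align*}
By the continuity theorem for Laplace transforms and induction on $m$, all finite
dimensional distributions converge.

\emph{Step 3: tightness.}
We check Aldous's condition (Theorem \ref{A:Aldous}). Let $\tau_n\leq T$ be stopping
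times of $\cZ^{(n)}$ and let $0<\delta_n\to0$. Then $\kappa=\lfloor n\tau_n\rfloor$
and $\kappa'=\lfloor n(\tau_n+\delta_n)\rfloor$ are $(\cF_k)$-stopping times, with
$\kappa\leq nT$ and $0\leq\kappa'-\kappa\leq d_n:=\lceil n\delta_n\rceil=o(n)$. The
sequence $N_k=Z_k-H_k$ is a centred martingale with
$\EE((N_{k+1}-N_k)^2\mid\cF_k)=vZ_k$. Optional stopping, used twice, gives
\[
 \EE\bigl((N_{\kappa'}-N_\kappa)^2\bigr)
 =v\EE\Bigl(\sum_{k=\kappa}^{\kappa'-1}Z_k\Bigr)
 \leq v\sum_{j=0}^{d_n-1}\EE(Z_{\kappa+j})
 =v\sum_{j=0}^{d_n-1}\EE(H_{\kappa+j})=O(nd_n)=o(n^2).
\]
Also $0\leq H_{\kappa'}-H_\kappa\leq bd_n+o(n)=o(n)$, because $H_k=bk+o(k)$. Thus
$n^{-1}(Z_{\kappa'}-Z_\kappa)\stoch0$, as required.
\proofend

\begin{Cor}\label{C:cond}
In \eqref{single}, let $(\eta_k)$ be measurable with respect to a $\sigma$-algebra
$\cG$ independent of $(\xi_{k,j})$, and let $H_k/k\to b$ almost surely for a constant
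$b\in\RR_+$. Then $\cZ^{(n)}\distr\cZ$. If moreover $U_n$ are $\cG$-measurable random
elements of a Polish space and $U_n\distr U$, then $(U_n,\cZ^{(n)})\distr(U,\cZ)$ with
$U$ and $\cZ$ independent.
\end{Cor}

\noindent\textbf{Proof.}
Let $f$ and $g$ be bounded and continuous. By independence, Lemma \ref{L:det} applies
conditionally on $\cG$, so $\EE(f(\cZ^{(n)})\mid\cG)\to\EE(f(\cZ))$ almost surely, and
hence in $L_1$. This proves the first claim. It also gives
\[
 \EE\bigl(g(U_n)f(\cZ^{(n)})\bigr)
 =\EE\bigl(g(U_n)\EE(f(\cZ^{(n)})\mid\cG)\bigr)\to\EE(g(U))\EE(f(\cZ)).
\]
The pairs $(U_n,\cZ^{(n)})$ are tight because their marginals are, and the last
display identifies every limit point as the product law.
\proofend

\medskip

We return to the 2-type process. Since $a_{1,2}=0$, recursion \eqref{model} reads
\begin{equation}\label{split}
 X_{k,1}=\sum_{j=1}^{X_{k-1,1}}\xi_{k,j,1,1}+\vare_{k,1},\qquad
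 X_{k,2}=\sum_{j=1}^{X_{k-1,2}}\xi_{k,j,2,2}+\eta_k,
\end{equation}
where from now on
\[
 \eta_k:=\sum_{j=1}^{X_{k-1,1}}\xi_{k,j,1,2}+\vare_{k,2},\qquad
 \cG:=\sigma(\bxi_{k,j,1},\bvare_k:k,j\in\NN).
\]
The sequences $(X_{k,1})$ and $(\eta_k)$ are $\cG$-measurable, and $(\xi_{k,j,2,2})$
is independent of $\cG$.

If $a_{1,1}=1$, then by the strong law of large numbers Corollary \ref{C:cond} applies
to the first recursion in \eqref{split}, with the $\sigma$-algebra generated by
$(\vare_{k,1})$. Thus in cases (1)--(4)
\begin{equation}\label{first}
 \cX^{(n)}_1\distr\cX_1.
\end{equation}
As $\cX_1$ is continuous, $\sup_{t\leq T}\cX^{(n)}_{t,1}$ converges in distribution,
and so
\begin{equation}\label{bounded}
 \lim_{K\to\infty}\,\sup_{n\in\NN}\,
 \PP\Bigl(\max_{k\leq nT}X_{k,1}>Kn\Bigr)=0,\qquad T>0.
\end{equation}

\section{Proof of Theorem \ref{T1}}\label{sec:p1}

Here $\eta_k=\vare_{k,2}$, so $(\eta_1+\dots+\eta_k)/k\to b_2$ almost surely. Apply
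Corollary \ref{C:cond} to the second recursion in \eqref{split}, with
$U_n=\cX^{(n)}_1$. By \eqref{first}, the law of $(\cX^{(n)}_1,\cX^{(n)}_2)$ on
$\DD(\RR_+,\RR)^2$ converges to $Q_{b_1,v_1}\otimes Q_{b_2,v_2}$, which is the law of
$(\cX_1,\cX_2)$. The limit has continuous paths, so by Lemma \ref{A:basic}(i) the
convergence also holds in $\DD(\RR_+,\RR^2)$.
\proofend

\section{Proof of Theorem \ref{T2}}\label{sec:p2}

Define $R_k$ by
\[
 X_{k,2}=a_{2,1}\sum_{j=0}^{k-1}X_{j,1}+\sum_{j=1}^k\vare_{j,2}+R_k.
\]
By \eqref{split}, $(R_k)$ is a martingale with $R_0=0$ and increments
\[
 R_k-R_{k-1}=\sum_{j=1}^{X_{k-1,1}}(\xi_{k,j,1,2}-a_{2,1})
 +\sum_{j=1}^{X_{k-1,2}}(\xi_{k,j,2,2}-1).
\]
Since $\EE(X_{k,1})=b_1k$ and $\EE(X_{k,2})=a_{2,1}b_1k(k-1)/2+b_2k$, the $k$th
increment has variance $O(k^2)$. Doob's inequality gives
$\EE(\max_{k\leq nT}R_k^2)=O(n^3)$ for each $T>0$. Together with \eqref{bounded} and
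$b_2<\infty$, this yields
\[
 \sup_{t\leq T}\Bigl|\frac{X_{\nt,2}}{n^2}-a_{2,1}\int_0^t\cX^{(n)}_{s,1}\,\dd s\Bigr|
 \leq\frac1{n^2}\Bigl(a_{2,1}\max_{k\leq nT}X_{k,1}
 +\sum_{j\leq nT}\vare_{j,2}+\max_{k\leq nT}|R_k|\Bigr)\stoch0.
\]
The theorem follows from \eqref{first} and Lemma \ref{A:basic}(i) and (ii).
\proofend

\section{Proofs of Theorems \ref{T3} and \ref{T5}}\label{sec:p35}

Interchanging the types turns case (3) into case (5) with $a_{2,1}=0$. It is therefore
enough to prove Theorem \ref{T5}. Write $a=a_{1,1}<1$.

\begin{Lem}\label{L:sub}
In case \textup{(5)} the following hold.
\begin{enumerate}
\item[\textup{(i)}] The chain $(X_{k,1})$ has a unique stationary distribution $\mu_1$.
 For $0<t_1<\dots<t_m$, the law of
 $U_n:=(X_{\lfloor nt_1\rfloor,1},\dots,X_{\lfloor nt_m\rfloor,1})$ converges weakly
 to $\mu_1^{\otimes m}$.
\item[\textup{(ii)}] $(\eta_1+\dots+\eta_k)/k\to\bar b$ almost surely as $k\to\infty$.
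\end{enumerate}
\end{Lem}

\noindent\textbf{Proof.}
Let the $j$th \emph{family} consist of the type 1 immigrants of generation $j$ and
their type 1 descendants. Let $Y_{j,i}$ be the number of its members in generation
$j+i$. Put $L_{j,0}=\vare_{j,2}$, and let $L_{j,i+1}$ be the number of type 2 children
of these $Y_{j,i}$ members. By the branching property, the sequences
$(Y_{j,i},L_{j,i})_{i\in\ZZ_+}$, $j\in\NN$, are independent and identically
distributed. Moreover,
\[
 X_{k,1}=\sum_{j=1}^kY_{j,k-j},\qquad \eta_k=\sum_{j=1}^kL_{j,k-j},\qquad
 \EE(Y_{j,i})=b_1a^i,\qquad \EE(L_{j,i+1})=a_{2,1}b_1a^i.
\]

(i) Let $\mu_1$ be the law of $\sum_{i\geq0}Y_{i+1,i}$, a sum with finite mean. For
$0\leq\ell<k$, write
\[
 X_{k,1}=\sum_{j=1}^{\ell}Y_{j,k-j}+\sum_{j=\ell+1}^kY_{j,k-j}.
\]
The first sum has mean at most $b_1a^{k-\ell}/(1-a)$. The second is distributed as
$\sum_{i=0}^{k-\ell-1}Y_{i+1,i}$. Take
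$(\ell,k)=(\lfloor nt_{r-1}\rfloor,\lfloor nt_r\rfloor)$ for $r=1,\dots,m$, with
$t_0=0$. The $m$ first sums tend to $0$ in $L_1$. The $m$ second sums involve disjoint
sets of families, so they are independent, and the law of each tends to $\mu_1$. This
proves the convergence of $U_n$.

Starting the chain from $x$ in place of $0$ adds to $X_{k,1}$ a variable of mean
$xa^k$. So the $k$-step transition law from every state converges to $\mu_1$. On a
countable state space this implies that $\mu_1$ is stationary and that no other law is.

(ii) For $k>h\geq0$,
\[
 \sum_{j=1}^{k-h}\sum_{i=0}^hL_{j,i}\leq\eta_1+\dots+\eta_k
 \leq\sum_{j=1}^k\sum_{i=0}^\infty L_{j,i}.
\]
Divide by $k$, apply the strong law of large numbers to both bounds, and let
$h\to\infty$. The claim follows because $\sum_{i\geq0}\EE(L_{1,i})=\bar b$.
\proofend

\medskip

By Lemma \ref{L:sub}, Corollary \ref{C:cond} applies to the second recursion in
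\eqref{split} and to the $\cG$-measurable vectors $U_n$. This is the convergence
asserted in Theorem \ref{T5}.

For \eqref{cov5}, assume $\EE(\|\bvare\|^2)<\infty$. The vectors
$\bM_j=(M_{j,1},M_{j,2})^\top:=\bX_j-\bA\bX_{j-1}-\bb$ are square integrable martingale
differences, and $\bX_k-\EE(\bX_k)=\sum_{j=1}^k\bA^{k-j}\bM_j$. Hence
\[
 \cov(X_{k,1},X_{\ell,2})
 =\sum_{j=1}^{\min(k,\ell)}a^{k-j}\sum_{i=1}^2(\bA^{\ell-j})_{2,i}\,\EE(M_{j,1}M_{j,i}).
\]
For every $h\in\ZZ_+$ we have $0\leq(\bA^h)_{2,1}\leq a_{2,1}/(1-a)$ and
$(\bA^h)_{2,2}=1$. Since type 2 has no children of type 1,
\[
 \EE(M_{j,1}M_{j,i})=\cov(\vare_{1,1},\vare_{1,i})
 +\EE(X_{j-1,1})\cov(\xi_{1,1,1,1},\xi_{1,1,1,i}).
\]
This is bounded in $j$, because $\EE(X_{j-1,1})\leq b_1/(1-a)$. Summing the geometric
series gives \eqref{cov5}.
\proofend

\section{Proof of Theorem \ref{T4}}\label{sec:p4}

\begin{Lem}\label{L:tail}
Let $(S_x)_{x\in\ZZ_+}$ be a real random walk with $S_0=0$ and centred steps of finite
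variance. Then $\max_{x\leq Kn}\PP(|S_x|>\theta n)=o(1/n)$ for all $K,\theta>0$.
\end{Lem}

\noindent\textbf{Proof.}
By the central limit theorem, the variables $V_x=S_x^2/x$, $x\in\NN$, converge in
distribution, and they all have the same mean as their limit. So they are uniformly
integrable, by Lemma \ref{A:basic}(iii). For $1\leq x\leq Kn$, Markov's inequality
gives
\[
 n\PP(|S_x|>\theta n)\leq\frac K{\theta^2}\,
 \sup_{y\in\NN}\EE\bigl(V_y\mathbf 1_{\{V_y>\theta^2n/K\}}\bigr),
\]
and the right hand side tends to $0$.
\proofend

\medskip

Put $c=a_{2,1}/(1-a_{2,2})$ and $D_k=X_{k,2}-cX_{k,1}$. By \eqref{first} and Lemma
\ref{A:basic}(i) and (ii), it suffices to show that
$n^{-1}\max_{k\leq nT}|D_k|\stoch0$ for each $T>0$.

Since $a_{2,1}-c=-ca_{2,2}$, recursion \eqref{split} shows that
$\Delta_k:=D_k-a_{2,2}D_{k-1}$ equals
\[
 \sum_{j=1}^{X_{k-1,1}}\bigl(\xi_{k,j,1,2}-a_{2,1}-c(\xi_{k,j,1,1}-1)\bigr)
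 +\sum_{j=1}^{X_{k-1,2}}(\xi_{k,j,2,2}-a_{2,2})+(\vare_{k,2}-c\vare_{k,1}).
\]
Conditionally on $\bX_{k-1}$, Lemma \ref{L:tail} applies to both sums. The last term is
integrable, so its modulus exceeds $\theta n$ with probability $o(1/n)$. Hence, for all
$K',\theta>0$,
\begin{equation}\label{onestep}
 p_n(K',\theta):=\sup_{k\in\NN}
 \PP\bigl(X_{k-1,1}+X_{k-1,2}\leq K'n,\ |\Delta_k|>\theta n\bigr)=o(1/n).
\end{equation}

Fix $K,\delta>0$. Suppose that $\max_{j\leq nT}X_{j,1}\leq Kn$ and that $k\leq nT$ is
the first index with $|D_k|>\delta n$. Then $k\geq1$ and $|D_{k-1}|\leq\delta n$, so
\[
 X_{k-1,1}+X_{k-1,2}\leq(K+cK+\delta)n\qquad\text{and}\qquad
 |\Delta_k|>(1-a_{2,2})\delta n.
\]
A union bound over $k$ gives
\[
 \PP\Bigl(\max_{k\leq nT}|D_k|>\delta n\Bigr)
 \leq\PP\Bigl(\max_{k\leq nT}X_{k,1}>Kn\Bigr)
 +nT\,p_n\bigl(K+cK+\delta,\,(1-a_{2,2})\delta\bigr).
\]
Let $n\to\infty$ using \eqref{onestep}, and then $K\to\infty$ using \eqref{bounded}.
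\proofend

\appendix

\section{Appendix: general facts on weak convergence}

The following criterion is due to Aldous \cite{Ald}. In this form it is
\cite[Theorems 16.10 and 16.11]{Kal}.

\begin{Thm}\label{A:Aldous}
Let $\cY^{(n)}$ and $\cY$ be real c\`adl\`ag processes, and let the finite dimensional
distributions of $\cY^{(n)}$ converge to those of $\cY$. Suppose that
$\cY^{(n)}_{\tau_n+\delta_n}-\cY^{(n)}_{\tau_n}\stoch0$ whenever $\tau_n$ are uniformly
bounded stopping times for the natural filtrations of $\cY^{(n)}$ and $\delta_n$ are
positive constants tending to $0$. Then $\cY^{(n)}\distr\cY$.
\end{Thm}

For the three parts of the next lemma, see \cite[Proposition VI.1.17]{JS},
\cite[Lemma VI.3.31]{JS} and \cite[Theorem 3.6]{Bil}, respectively.

\begin{Lem}\label{A:basic}
\textup{(i)} Convergence in $\DD(\RR_+,\RR^d)$ to a continuous function is equivalent
to locally uniform convergence. In particular, when the limit process has continuous
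paths, the continuous mapping theorem applies to $f\mapsto\sup_{t\leq T}f(t)$,
$f\mapsto(f,cf)$ and $f\mapsto(f,c\int_0^{\cdot}f(s)\,\dd s)$ for $T>0$, $c\in\RR$, and
to the natural map $\DD(\RR_+,\RR)^2\to\DD(\RR_+,\RR^2)$.

\textup{(ii)} If $\cY^{(n)}\distr\cY$ in $\DD(\RR_+,\RR^d)$ and the c\`adl\`ag
processes $\widetilde\cY^{(n)}$ satisfy
$\sup_{t\leq T}\|\widetilde\cY^{(n)}_t-\cY^{(n)}_t\|\stoch0$ for every $T>0$, then
$\widetilde\cY^{(n)}\distr\cY$.

\textup{(iii)} If $V_n$ and $V$ are non-negative integrable random variables with
$V_n\distr V$ and $\EE(V_n)\to\EE(V)$, then $(V_n)$ is uniformly integrable.
\end{Lem}

\end{document}
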